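\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\bbL}{{\mathbb L}}
\newcommand{\gA}{{\mathfrak A}}
\newcommand{\cH}{{\mathscr H}}
\newcommand{\cL}{{\mathscr L}}
\newcommand{\cP}{{\mathscr P}}
\newcommand{\cQ}{{\mathscr Q}}
\newcommand{\cS}{{\mathscr S}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\rest}{{\restriction}}

\begin{document}

\title{Isomorphic limit reduced powers for infinitary logic}
\author{Claude}
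\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary: 03C75; Secondary: 03C20, 03C95, 03E55}
\keywords{infinitary logics, Keisler--Shelah theorem, reduced powers, compact cardinals}

\begin{abstract}
Shelah proved that, for $\kappa$ strongly compact, two models are $\bbL^1_\kappa$-equivalent iff they have isomorphic $\omega$-iterated ultrapowers by $\kappa$-complete ultrafilters. We remove the large cardinal. For every uncountable strong limit $\kappa$, we characterize $\bbL^1_\kappa$-equivalence in ZFC by isomorphism of Boolean-valued $\omega$-limit reduced powers. For ultrafilters these are exactly the iterated ultrapowers. It follows that the transitive closure in the definition of $\bbL^1_\kappa$-equivalence is redundant, although the underlying game relation is not transitive.

We also show that the ultrafilter version holds only when $\kappa$ is strongly compact, we determine exactly which sequences of ultrafilters work, and we prove that one ultrafilter, or finitely many, never suffice.
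\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent \S0\quad Introduction

\noindent \S(0A)\quad Background and results

\noindent \S(0B)\quad Preliminaries
\medskip

\noindent \S1\quad Characterizing equivalence by $\omega$-limit reduced powers
\begin{quote}
[We define the operation and prove the main theorem, \ref{main}. We then settle the transitivity of the game.]
\end{quote}

\noindent \S2\quad Ultrafilters
\begin{quote}
[We show for which $\kappa$ ultrafilters can be used, which ones work, and that infinitely many are needed.]
\end{quote}

\section{Introduction}

\subsection{Background and results}

By the theorem of Keisler \cite{Ke61} and Shelah \cite{Sh13}, elementary equivalence is the same as having isomorphic ultrapowers. For complete filters and ultrafilters, Hodges and Shelah \cite{HS} related isomorphism of reduced powers to games of transfinite length. Much later Shelah \cite{Sh797} introduced the logic $\bbL^1_\kappa$, which for $\kappa=\beth_\kappa$ has interpolation and a Lindstr\"om theorem. In \cite[Theorem 1.5]{Sh1101} he proved:
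\begin{enumerate}
\item[$\boxplus$] if $\kappa$ is strongly compact, then two models are $\bbL^1_\kappa$-equivalent iff their iterated ultrapowers along some sequence $\langle D_n:n<\omega\rangle$ of $\kappa$-complete ultrafilters are isomorphic. Any sufficiently regular ultrafilters on sufficiently fast growing sets will do.
\end{enumerate}
Kivim\"aki and Veli\v ckovi\'c \cite{KV} gave a simpler proof under the same hypothesis.

The logic itself needs no large cardinals, so one would like its algebraic characterization to need none either. To a sequence $\bar F=\langle F_n:n<\omega\rangle$ of $\aleph_1$-complete filters and a model $M$ we attach a Boolean-valued model $M^{\bar F}$. It is the iterated reduced power, closed under gluing along countable partitions. When the $F_n$ are ultrafilters it is the model in $\boxplus$. We prove the following, in ZFC.

\begin{enumerate}
\item[(A)] Let $\kappa$ be an uncountable strong limit cardinal. Then $M,N$ are $\bbL^1_\kappa$-equivalent iff for every $\mu<\kappa$ we have $M^{\bar F}\cong N^{\bar F}$ for some sequence of $\mu^+$-complete filters. The filters are explicit, and for regular $\kappa$ one sequence of $\kappa$-complete filters serves for all $\mu$. There is also a two-valued form, with unions of chains. See Theorem \ref{main}, which has $\boxplus$ as a special case.
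\item[(B)] Filters cannot be replaced by ultrafilters here: the conclusion of $\boxplus$ implies that $\kappa$ is strongly compact (\ref{compact}).
\item[(C)] For compact $\kappa$, a covering property is necessary and sufficient for a sequence of ultrafilters to work for all models of a given size (\ref{exact}).
\item[(D)] The $D_n$ in $\boxplus$ cannot be taken equal, or from a finite set, however large the index sets are. Under GCH the supremum of the sizes of Shelah's index sets is optimal (\ref{finite}).
\end{enumerate}

The logic is defined from the transitive closure of the relation ``the isomorphism player wins a certain game''. Whether this relation is already transitive is left open in \cite{DV}, \cite{KVV} and \cite{VV}. In \cite{VV} a form of transitivity is obtained for a slower game. We show that Shelah's relation is not transitive (\ref{nontrans}). Nevertheless, by \ref{main}, for strong limit $\kappa$ the isomorphism player wins every game with parameters below $\kappa$ directly between any two $\bbL^1_\kappa$-equivalent models.

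Several ideas are borrowed. Playing the game coordinatewise is the method of \cite{Sh1101}. Definition \ref{cover} weakens the niceness witnesses used there, and its shape, a descending sequence together with a countable cover by small sets, is that of \cite{Sh797} and \cite{KV}. Strategies are composed in \cite{VV}. Gluing is the mixing operation of Boolean-valued models. The pigeonhole step in \ref{back} is in the spirit of Morley's omitting types theorem, and \ref{chain} is a relative of Shelah's union lemma. Playing products of regular cardinals against an embedding, as in \ref{finite}, recalls Zapletal's proof \cite{Za} of Kunen's theorem.

We do not settle the following.

\begin{question}
1) Let $\theta$ be regular uncountable but not strong limit. If $M^{\bar F}\cong N^{\bar F}$ for some sequence of $\theta$-complete filters, are $M,N$ $\bbL^1_\theta$-equivalent? The converse holds by \ref{exist} and \ref{forth}. Our proof of this direction loses three exponentials.

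2) Let $\kappa$ be compact and $\lambda\ge\kappa$ regular. For models of size $\lambda$, the least possible supremum of the sizes of the index sets in $\boxplus$ lies between $\lambda^{+\omega}$ and $\beth_\omega(\lambda)$. What is it when GCH fails?
\end{question}

\subsection{Preliminaries}

\begin{convention}
Vocabularies consist of predicates of finite positive arity, so functions are represented by their graphs. Equality is an atomic formula. The letters $\lambda,\mu,\nu$ denote infinite cardinals and $\kappa,\theta$ uncountable ones. Filters are proper, and ``compact'' means strongly compact. A pair $(M,N)$ of $\tau$-models is regarded as a two-sorted model with a copy of $\tau$ on each sort.
\end{convention}

The next two definitions are from \cite[2.1, 2.5]{Sh797}.

\begin{definition}\label{game}
Let $M,N$ be disjoint $\tau$-models and $\alpha$ an ordinal. The game $\Game_{\mu,\alpha}[M,N]$ has two players, AIS and ISO. A \emph{state} consists of the number $n$ of moves made so far and:
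\begin{enumerate}
\item[(a)] an ordinal $\beta\le\alpha$, the \emph{clock};
\item[(b)] a left set $A\in[M]^{\le\mu}$ and a right set $B\in[N]^{\le\mu}$;
\item[(c)] a function $h:A\cup B\to\omega$, where $h(x)$ is called the \emph{date} of $x$;
\item[(d)] a partial isomorphism $g$ from a subset of $A$ onto a subset of $B$.
\end{enumerate}
We call $a$ and $g(a)$ \emph{matched}, and \emph{partners} of each other. Matched elements are required to have date $<n$. At the start $n=0$, $\beta=\alpha$, and the rest is empty.

In move $n$ (counting from $0$), AIS lowers the clock, picks a side, and adds at most $\mu$ elements to the set on that side. ISO gives the added elements dates $>n$. She then extends $g$ so that the matched elements on that side are exactly those of date $\le n$. Partners not yet in the opposite set are put there and dated. Dates never change, and the result must be a state. The first player with no legal move loses.

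We write $M\sim_{\mu,\alpha}N$ if ISO has a winning strategy.
\end{definition}

This relation is symmetric. It is also reflexive: ISO uses the identity and gives added elements the earliest permitted date.

\begin{definition}
The $\tau$-models $M,N$ are \emph{$\bbL^1_\kappa$-equivalent} when for all $\mu<\kappa$, $\alpha<\mu^+$ and $\tau_0\in[\tau]^{\le\mu}$ there are $k\ge1$ and $\tau_0$-models $K_i$ with
\[M\rest\tau_0=K_0\sim_{\mu,\alpha}K_1\sim_{\mu,\alpha}\dots\sim_{\mu,\alpha}K_k=N\rest\tau_0 .\]
\end{definition}

The following facts are used only in \S2.

\begin{fact}\label{facts}
1) (Shelah \cite[2.11]{Sh797}) If $\kappa=\beth_\kappa$ and $N_n\prec_{\bbL_{\kappa,\kappa}}N_{n+1}$ for $n<\omega$, then $N_0$ and $\bigcup_nN_n$ are $\bbL^1_\kappa$-equivalent.

2) (Ketonen \cite{Ket}) A regular uncountable $\kappa$ is compact iff every regular $\lambda\ge\kappa$ carries a uniform $\kappa$-complete ultrafilter.
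\end{fact}

\section{Characterizing equivalence by $\omega$-limit reduced powers}

From now on $\bar F=\langle F_n:n<\omega\rangle$ denotes a sequence in which $F_n$ is an $\aleph_1$-complete filter on a set $I_n$, and $I=\prod_nI_n$. We call $\bar F$ \emph{$\theta$-complete} if every $F_n$ is.

\begin{definition}
1) A function on $I$ has \emph{level $n$} if its value at $s$ depends only on $s\rest n$. It is \emph{finitary} if it has some level. A \emph{cylinder} is a subset of $I$ with finitary characteristic function.

2) A cylinder $X$ of level $n$ is \emph{large} if
\[(\forall^{F_{n-1}}s_{n-1})\cdots(\forall^{F_0}s_0)\,[s\in X],\]
where $\forall^{F_i}$ means ``on a set in $F_i$''. This does not depend on $n$. A cylinder is \emph{null} if its complement is large, and \emph{positive} otherwise. ``Almost everywhere'' (a.e.) means on a large cylinder.

3) $F$ is the family of $X\subseteq I$ such that every positive cylinder has a positive subcylinder included in $X$.
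\end{definition}

If $\bar F$ is $\theta$-complete, then a union of fewer than $\theta$ null cylinders \emph{of one common level} is null. Clearly $F$ is a filter, it contains the large cylinders, and each of its members meets every positive cylinder.

\begin{definition}
1) Let $c:I\to\omega$ be finitary and let $f_m$ ($m<\omega$) be functions on $I$. Their \emph{gluing along $c$} is the function $s\mapsto f_{c(s)}(s)$.

2) The \emph{admissible} functions from $I$ to $M$ form the least family which contains the finitary ones and is closed under gluing. The \emph{depth} of an admissible function is the ordinal stage at which it is generated.

3) The \emph{$\omega$-limit reduced power} $M^{\bar F}$ is the set of classes $f/F$ of admissible functions $f:I\to M$. An atomic formula $\varphi$ receives the value
\[\|\varphi(\bar f/F)\|=\{s\in I:M\models\varphi[\bar f(s)]\}/F\ \in\ \cP(I)/F .\]

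4) $M^{\bar F}\cong N^{\bar F}$ means that some bijection preserves the values of all atomic formulas, including equality.
\end{definition}

\begin{observation}\label{basic}
1) If $c:I\to\omega$ is finitary and $X_m\in F$ for $m<\omega$, then $\{s:s\in X_{c(s)}\}\in F$.

2) If each $F_n$ is an ultrafilter, then $M^{\bar F}$ is two-valued. It is the union of the chain $M_0=M$, $M_{n+1}=M_n^{I_n}/F_n$.
\end{observation}

\begin{proof}
1) Let $Y$ be a positive cylinder. The cylinders $Y\cap c^{-1}\{m\}$ have a common level, so one of them is positive. It has a positive subcylinder inside $X_m$.

2) Now positive means large, so each finitary $c:I\to\omega$ is constant a.e. By induction on depth, each admissible function agrees a.e.\ with a finitary one. The functions of level $n$, modulo equality a.e., form $M_n$.
\end{proof}

\begin{definition}\label{cover}
We say $\bar F$ is \emph{$(\lambda,\kappa)$-covering} when there are finitary functions $\gamma_n:I\to\kappa$ and $w_n:I\to[\lambda]^{<\kappa}$, for $n<\omega$, such that:
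\begin{enumerate}
\item[(a)] for each $n$, a.e.\ $\gamma_{n+1}(s)<\gamma_n(s)$ and $|w_n(s)|\le|\gamma_0(s)|+\aleph_0$;
\item[(b)] for each finitary $f:I\to\lambda$ there is $n$ such that a.e.\ $f(s)\in w_n(s)$;
\item[(c)] for each $\xi<\lambda$, a.e.\ $\xi\in w_0(s)$.
\end{enumerate}
\end{definition}

Recall that $F_n$ is \emph{$(\lambda_n,\theta)$-regular} if there are $u_{n,t}\in[\lambda_n]^{<\theta}$, for $t\in I_n$, with $\{t:\xi\in u_{n,t}\}\in F_n$ for every $\xi<\lambda_n$.

\begin{claim}\label{exist}
Let $\theta$ be regular.

1) Assume that $\bar F$ is $\theta$-complete, that $F_n$ is $(\lambda_n,\theta)$-regular, and that $\lambda+\theta\le\lambda_n\le|I_n|$ and $2^{|I_n|}\le\lambda_{n+1}$ for all $n$. Then $\bar F$ is $(\lambda,\theta)$-covering.

2) The following sequence $\bar F_{\lambda,\theta}$ satisfies these assumptions. Put $\lambda_0=\lambda+\theta$, $I_n=[\lambda_n]^{<\theta}$ and $\lambda_{n+1}=2^{|I_n|}$, and let $F_n$ be generated by the cones $\{t\in I_n:u\subseteq t\}$ for $u\in I_n$.
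\end{claim}

\begin{proof}
Part 2) is immediate. For 1), there are at most $\lambda_n$ functions of level $n$ from $I$ to $\lambda$. List them as $\langle f_{n,\xi}:\xi<\lambda_n\rangle$ and put
\[w_n(s)=\{f_{n,\xi}(s):\xi\in u_{n,s_n}\},\qquad \gamma_n(s)=\otp(u_{n,s_n}).\]
Regularity gives \ref{cover}(b), and for $n=0$ it gives \ref{cover}(c).

For each $\zeta<\theta$ we have $\{t:\zeta+1\subseteq u_{n,t}\}\in F_n$. The quantifier on $s_{n+1}$ precedes the one on $s_n$, so a.e.\ $\gamma_{n+1}(s)<\gamma_n(s)$. Hence also a.e.\ $|w_n(s)|\le|\gamma_n(s)|\le|\gamma_0(s)|$.
\end{proof}

\begin{theorem}\label{main}
Let $\kappa$ be an uncountable strong limit cardinal, let $M,N$ be $\tau$-models, and let $\lambda\ge\|M\|+\|N\|+|\tau|$. The following are equivalent:
\begin{enumerate}
\item[(a)] $M,N$ are $\bbL^1_\kappa$-equivalent;
\item[(b)] $M^{\bar F}\cong N^{\bar F}$ for every $(\lambda,\kappa)$-covering $\bar F$;
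\item[(c)] for every $\mu<\kappa$ there is a $\mu^+$-complete $\bar F$ with $M^{\bar F}\cong N^{\bar F}$;
\item[(d)] for every $\nu<\kappa$ and $\tau_0\in[\tau]^{\le\nu}$ there is an $\bbL_{\nu^+,\nu^+}$-elementary chain of pairs $\langle(M_n,N_n):n<\omega\rangle$ such that
\[(M_0,N_0)\prec_{\bbL_{\nu^+,\nu^+}}(M\rest\tau_0,N\rest\tau_0)\quad\text{and}\quad\textstyle\bigcup_nM_n\cong\bigcup_nN_n;\]
\item[(e)] $M\rest\tau_0\sim_{\mu,\alpha}N\rest\tau_0$ for all $\mu<\kappa$, $\alpha<\mu^+$ and $\tau_0\in[\tau]^{\le\mu}$.
\end{enumerate}
If $\kappa$ is regular, we can add:
\begin{enumerate}
\item[(f)] $M^{\bar F}\cong N^{\bar F}$ for the $\kappa$-complete sequence $\bar F=\bar F_{\lambda,\kappa}$.
\end{enumerate}
\end{theorem}

For compact $\kappa$, extend the filters of $\bar F_{\lambda,\kappa}$ to $\kappa$-complete ultrafilters, or take any ultrafilters as in \ref{exist}(1). By \ref{basic}(2), clauses (a)--(c) then give $\boxplus$.

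The proof rests on three claims, none of which assumes anything about strong limits.

\begin{claim}\label{forth}
If the $\tau$-models $M,N$ are $\bbL^1_\kappa$-equivalent, $\lambda\ge\|M\|+\|N\|+|\tau|$, and $\bar F$ is $(\lambda,\kappa)$-covering, then $M^{\bar F}\cong N^{\bar F}$.
\end{claim}

\begin{proof}
Let $\gamma_n,w_n$ be as in \ref{cover}, and put $\mu_s=|\gamma_0(s)|+\aleph_0<\kappa$. Changing each $w_n$ on a null cylinder, we may assume $|w_n(s)|\le\mu_s$ for all $s$. List $M,N,\tau$, with repetitions, as $a_\xi,b_\xi,R_\xi$ for $\xi<\lambda$, and let $\tau_s=\{R_\xi:\xi\in w_0(s)\}$. (If $\tau$ is empty, so is $\tau_s$.)

For $s\in I$ choose $k_s\ge 1$, models
\[M\rest\tau_s=K_{s,0},\ K_{s,1},\ \dots,\ K_{s,k_s}=N\rest\tau_s,\]
and winning strategies for ISO in the games $\Game_{\mu_s,\gamma_0(s)}[K_{s,i},K_{s,i+1}]$, $i<k_s$. We let these choices depend only on $(w_0(s),\gamma_0(s))$.

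Let $r(s)$ be the least $n$ with $\gamma_{n+1}(s)\ge\gamma_n(s)$. For every $n$, the set $\{s:r(s)\ge n\}$ is a large cylinder. We run the $k_s$ games simultaneously for $r(s)$ moves, with ISO following her strategies. In move $n$ of game $i$, AIS lowers the clock to $\gamma_{n+1}(s)$ and acts as follows.
\begin{itemize}
\item For even $n$ he plays on the left. If $i=0$ he adds all $a_\xi$ with $\xi\in\bigcup_{m\le n}w_m(s)$. If $i>0$ he adds the elements of $K_{s,i}$ matched before move $n$ in game $i-1$.
\item For odd $n$ he plays on the right. If $i=k_s-1$ he adds all $b_\xi$ with $\xi\in\bigcup_{m\le n}w_m(s)$. Otherwise he adds the elements of $K_{s,i+1}$ matched before move $n$ in game $i+1$.
\end{itemize}
These moves are legal. For fixed $n$, the record of the first $\min\{n,r(s)\}$ moves is a finitary function of $s$. Let $G_s$ be the composition of the $k_s$ final partial isomorphisms. It is a partial isomorphism from $M\rest\tau_s$ to $N\rest\tau_s$.

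\begin{enumerate}
\item[$(*)_1$] For every admissible $f:I\to M$ there is an admissible $f':I\to N$ such that $\{s:(f(s),f'(s))\in G_s\}\in F$.
\end{enumerate}

By \ref{basic}(1) and induction on depth, it suffices to prove this for finitary $f$. Fix such an $f$. Let $\cQ$ be the family of cylinders $Y$ such that, for some admissible $f'$,
\[\{s:s\notin Y\text{ or }(f(s),f'(s))\in G_s\}\in F.\]
We must show that $I\in\cQ$. For a cylinder $Y$ we have:
\begin{enumerate}
\item[$(*)_2$] if $Y'\in\cQ$ and $Y\setminus Y'$ is null, then $Y\in\cQ$;
\item[$(*)_3$] if $c:I\to\omega$ is finitary and $Y\cap c^{-1}\{m\}\in\cQ$ for all $m$, then $Y\in\cQ$.
\end{enumerate}
[Why? The first is clear. For the second, glue the witnesses along $c$ and use \ref{basic}(1).]

For $i\le k$ and $n<\omega$, let $Y_{k,i,n}$ be the cylinder of those $s$ such that $k_s=k$, $r(s)\ge n$, and:
\begin{itemize}
\item if $i=0$, then $f(s)=a_\xi$ for some $\xi\in\bigcup_{m\le n}w_m(s)$;
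\item if $i>0$, then after $n$ moves the composition of the partial isomorphisms of games $0,\dots,i-1$ is defined at $f(s)$.
\end{itemize}
For $s\in Y_{k,i,n}$ let $x(s)\in K_{s,i}$ be the resulting image of $f(s)$, with $x(s)=f(s)$ if $i=0$.

\begin{enumerate}
\item[$(*)_4$] $Y_{k,i,n}\in\cQ$.
\end{enumerate}
[Why? Fix $k$ and use downward induction on $i$, for all $n$ together. If $i=k$, then $x$, extended by a constant, is a finitary witness.

Let $i<k$. If $s\in Y_{k,i,n}$ and $r(s)\ge n+2$, then after $n+2$ moves $x(s)$ is in the left set of game $i$. Let $d(s)$ be its date there, and let $d(s)=0$ for all other $s$. The function $d$ is finitary.

Fix $m$ and put $n'=\max\{m,n+2\}+2$. Suppose $s\in Y_{k,i,n}$, $d(s)=m$ and $r(s)\ge n'$. One of the moves $n'-2,n'-1$ is on the left, and after it $x(s)$ is matched in game $i$. So $s\in Y_{k,i+1,n'}$. Since $r(s)\ge n'$ a.e., the induction hypothesis and $(*)_2$ give $Y_{k,i,n}\cap d^{-1}\{m\}\in\cQ$. Now apply $(*)_3$.]

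By \ref{cover}(b) there is $n$ such that $\{s:k_s=k\}\setminus Y_{k,0,n}$ is null for every $k$. Applying $(*)_2$, and then $(*)_3$ to the function $s\mapsto k_s$, we get $I\in\cQ$. This proves $(*)_1$. The same argument with the sides exchanged proves $(*)_1$ from $N$ to $M$.

Let $\pi$ be the set of pairs $(f/F,f'/F)$ of admissible classes such that $(f(s),f'(s))\in G_s$ on a set in $F$. Its domain is $M^{\bar F}$ and its range is $N^{\bar F}$. By \ref{cover}(c), each predicate belongs to $\tau_s$ a.e. So $\pi$ preserves the values of atomic formulas. This includes equality, so $\pi$ is a bijection.
\end{proof}

For the way back we have no complete ultrafilter to divide by. We use a descending sequence of positive cylinders, which decides all the cylinders in a small elementary submodel.

\begin{claim}\label{back}
Assume that $\bar F$ is $(2^{2^\nu})^+$-complete, $M^{\bar F}\cong N^{\bar F}$, and $\tau_0\in[\tau]^{\le\nu}$. Then there is a chain as in \ref{main}(d) for $\nu$ and $\tau_0$.
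\end{claim}

\begin{proof}
Let $\pi$ be the isomorphism and $\gA=(M\rest\tau_0,N\rest\tau_0)$. Let $\cL$ be the set of $\bbL_{\nu^+,\nu^+}$-formulas in the vocabulary of $\gA$, over a fixed set of $\nu^+$ variables. Then $|\cL|\le2^\nu$. For a large regular $\chi$ choose $\cH\prec(H(\chi),\in)$ of cardinality $2^\nu$, closed under $\nu$-sequences, with $\cL\subseteq\cH$ and $\bar F,M,N,\gA,\pi\in\cH$.

\begin{enumerate}
\item[$(*)_1$] There are positive cylinders $X_0\supseteq X_1\supseteq\cdots$ such that $X_n$ has level $n$ and is included in, or disjoint from, each cylinder of level $n$ in $\cH$.
\end{enumerate}
[Why? The cylinders of level $n$ in $\cH$ cut $I$ into at most $2^{2^\nu}$ atoms, all of level $n$. By completeness, some atom has positive intersection with $X_{n-1}$, where $X_{-1}=I$. Let $X_n$ be this intersection.]

Pick $s^n\in X_n$. Let $\gA_n$ be the submodel of $\gA$ consisting of the elements $f(s^n)$, where $f\in\cH$ is a function of level $n$ into one of the two sorts.

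\begin{enumerate}
\item[$(*)_2$] $\gA_n\prec_\cL\gA$, and $f(s^n)\mapsto f(s^{n+1})$ is a well defined $\cL$-elementary embedding of $\gA_n$ into $\gA_{n+1}$.
\end{enumerate}
[Why? Let $\bar f$ be a sequence of at most $\nu$ such functions, so $\bar f\in\cH$. Given $\varphi(\bar x,\bar y)\in\cL$, by elementarity $\cH$ contains a sequence $\bar f'$ of functions of level $n$ such that $\gA\models\varphi[\bar f(s),\bar f'(s)]$ whenever $\gA\models\exists\bar y\,\varphi(\bar f(s),\bar y)$. Each member of $\bar f'$ is in $\cH$. So the Tarski--Vaught test gives $\gA_n\prec_\cL\gA$.

Next, for $\psi\in\cL$ the set $\{s:\gA\models\psi[\bar f(s)]\}$ is a cylinder of level $n$ in $\cH$. Both $s^n$ and $s^{n+1}$ lie in $X_n$, so this set contains both or neither.]

Let $(M_\omega,N_\omega)$ be the direct limit. After renaming elements the system is a chain starting with $\gA_0$. It remains to show that $M_\omega\cong N_\omega$.

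\begin{enumerate}
\item[$(*)_3$] Each admissible $f\in\cH$ agrees on some $X_n$ with a finitary $f^*\in\cH$.
\end{enumerate}
[Why? Use induction on depth. If $f$ is not finitary, then by elementarity it is the gluing along some $c\in\cH$ of functions $f_m\in\cH$ of smaller depth. If $c$ has level $n$, then by $(*)_1$ it has a constant value $m$ on $X_n$. Apply the induction hypothesis to $f_m$.]

Let $[f]$ be the element of the limit represented by $f^*(s^n)$ for large $n$. Every element of the limit has this form. By $(*)_1$ and $(*)_3$:
\begin{enumerate}
\item[$(*)_4$] if $\varphi$ is atomic and $\bar f$ is a finite tuple of admissible functions from $\cH$, then for all large $n$ and all $s\in X_n$, the truth value of $\varphi$ at $\bar f(s)$ in $\gA$ equals its truth value at $[\bar f]$ in the limit.
\end{enumerate}

Consider the pairs $([f],[f'])$ with $f,f'\in\cH$ admissible and $\pi(f/F)=f'/F$. As $\pi\in\cH$, this relation has domain $M_\omega$ and range $N_\omega$. Let $\bar f,\bar f'$ be corresponding tuples, and let $\varphi$ be an atomic $\tau_0$-formula. The set of $s$ with
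\[M\models\varphi[\bar f(s)]\iff N\models\varphi[\bar f'(s)]\]
belongs to $F$, so it meets every $X_n$. By $(*)_4$ the relation preserves $\varphi$ and its negation. Hence it is an isomorphism.
\end{proof}

\begin{claim}\label{chain}
Let $|\tau|\le\mu$, $\alpha<\mu^+$ and $\nu=2^\mu$. Assume that the pairs of $\tau$-models $\gA_n=(M_n,N_n)$ form an $\bbL_{\nu^+,\nu^+}$-elementary chain, that $\gA_0\prec_{\bbL_{\nu^+,\nu^+}}(M,N)$, and that $\bigcup_nM_n\cong\bigcup_nN_n$. Then $M\sim_{\mu,\alpha}N$.
\end{claim}

\begin{proof}
A state of $\Game_{\mu,\alpha}$ is given by an enumeration of $A\cup B$, of length $<\mu^+$, together with a \emph{pattern}. The pattern records $n$, the clock, the side and date of each index, and which indices are partners. There are at most $\nu$ patterns.

\begin{enumerate}
\item[$(*)_1$] For each pattern there is an $\bbL_{\nu^+,\mu^+}$-formula which says, in any pair of $\tau$-models, that $\bar x$ with this pattern is a state from which ISO has a winning strategy.
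\end{enumerate}
[Why? Use induction on the clock. Being a state is a conjunction of at most $\mu$ quantifier free conditions. The moves of AIS are expressed by a conjunction of at most $\nu$ universal quantifications, each over at most $\mu$ variables. The replies of ISO are expressed by a disjunction of at most $\nu$ such existential quantifications.]

Let $\pi$ be the isomorphism. For $a\in\bigcup_nM_n$, let $\ell(a)=\ell(\pi(a))$ be the least $k$ with $a\in M_k$ and $\pi(a)\in N_k$. Call a state after $n$ moves \emph{faithful} if its elements lie in $\gA_n$, $g\subseteq\pi$, and each of its elements $x$ satisfies
\[\ell(x)\le h(x)\le\max\{\ell(x),n\}.\]

\begin{enumerate}
\item[$(*)_2$] From a faithful state after $n$ moves, ISO wins the game on $\gA_n$.
\end{enumerate}
[Why? Use induction on the clock, for all $n$ together. Let AIS move in $\gA_n$. ISO gives each added element $x$ the date $\max\{\ell(x),n+1\}$. She matches each $x$ on the chosen side with $h(x)\le n$ to its counterpart $y$ under $\pi$.

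Here $\ell(y)=\ell(x)\le n$, so $y\in\gA_n$. If $y$ already has a date, then this date is $\le n$ by faithfulness. Otherwise she gives it the date $n$. So the reply is legal in $\gA_n$, and the new state is faithful after $n+1$ moves. By the induction hypothesis ISO wins from it in $\gA_{n+1}$. By $(*)_1$ and elementarity she wins from it in $\gA_n$.]

The initial state is faithful. So ISO wins on $\gA_0$, and by $(*)_1$ she wins on $(M,N)$.
\end{proof}

\begin{proof}[Proof of \ref{main}]\

\noindent\underline{Clause (a) $\Rightarrow$ Clause (b)}: This is \ref{forth}.

\noindent\underline{Clause (b) $\Rightarrow$ Clause (c)}: By \ref{exist}, $\bar F_{\lambda,\mu^+}$ is $\mu^+$-complete and $(\lambda,\mu^+)$-covering. Hence it is $(\lambda,\kappa)$-covering.

\noindent\underline{Clause (c) $\Rightarrow$ Clause (d)}: Use (c) for $\mu=2^{2^\nu}<\kappa$, and then \ref{back}.

\noindent\underline{Clause (d) $\Rightarrow$ Clause (e)}: Use (d) for $\nu=2^\mu<\kappa$, and then \ref{chain}.

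\noindent\underline{Clause (e) $\Rightarrow$ Clause (a)}: Take $k=1$.

Finally, for regular $\kappa$, clause (b) implies (f) by \ref{exist}, and (f) implies (c).
\end{proof}

Applying \ref{exist}, \ref{forth}, \ref{back} and \ref{chain} in turn gives a local form.

\begin{conclusion}\label{local}
If $M,N$ are $\bbL^1_\theta$-equivalent for $\theta=\beth_3(\mu)^+$, then $M\rest\tau_0\sim_{\mu,\alpha}N\rest\tau_0$ for all $\alpha<\mu^+$ and $\tau_0\in[\tau]^{\le\mu}$.
\end{conclusion}

With both parameters fixed, the transitive closure is needed.

\begin{observation}\label{nontrans}
If $\mu\ge2^{\aleph_0}$, then $\sim_{\mu,\omega+1}$ is not transitive, even on models and vocabularies of size $2^{\aleph_0}$.
\end{observation}

\begin{proof}
Write $M\trianglelefteq N$ if $M$ is the union of an increasing $\omega$-sequence of subsets, each of which embeds into $N$.

\begin{enumerate}
\item[$(*)$] If $M\trianglelefteq N$ and $N\trianglelefteq M$, then $M\sim_{\mu,\omega+1}N$.
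\end{enumerate}
[Why? If the first clock chosen by AIS is finite, ISO dates everything beyond the end of the play. Otherwise, say he plays $A\subseteq M$. She dates $A$ so that each set $\{a\in A:h(a)\le j\}$ embeds into $N$.

In move $1$ he picks a finite clock $r$, so no move after move $r+1$ is possible. She fixes an embedding $e$ of $\{a\in A:h(a)\le r+1\}$ and always matches according to $e$. An element $e(a)$ added by AIS in move $n$ gets the date $\max\{h(a),n+1\}$. Every other element he adds gets the date $r+2$. New partners get the number of the current move.]

Let $W=\omega\times{}^\omega\omega$, and put
\[W_k=\{(i,x)\in W:i\le k\},\qquad W_{k,n}=\{(i,x)\in W_k:x(k)\le n\}.\]
For a countable family $\cS$ of subsets of $W$, let $M(\cS)$ be the disjoint union of $\aleph_0$ copies of each member of $\cS$. It carries the relation ``in the same copy'' and, for each $w\in W$, a predicate for the copies of $w$. Put
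\[M^0=M(\{W\}),\quad M^1=M(\{W_k:k<\omega\}),\quad M^2=M(\{W_{k,n}:k,n<\omega\}).\]
Then $M^2$ embeds into $M^1$, and $M^1$ embeds into $M^0$. Also $M^0\trianglelefteq M^1\trianglelefteq M^2$. By $(*)$, $M^0\sim_{\mu,\omega+1}M^1\sim_{\mu,\omega+1}M^2$.

In the game on $M^0,M^2$, let AIS play one copy of $W$ with clock $\omega$. Let $B_r\subseteq W$ be the set of elements which receive dates $\le r$. Suppose that for each $r$ we have $B_r\subseteq W_{k_r,n_r}$. Then $k_r\to\infty$. Pass to a subsequence on which the $k_r$ are distinct, and choose $x$ with $x(k_r)=n_r+1$ along it. Then $(0,x)$ lies in no $B_r$, which is absurd.

So some $B_r$ is included in no $W_{k,n}$, and hence does not embed into $M^2$. AIS now picks the clock $r$ and keeps playing on the left. ISO has lost by move $r$.
\end{proof}

\section{Ultrafilters}

In this section $\bar D=\langle D_n:n<\omega\rangle$ and $\bar D'$ are sequences of $\aleph_1$-complete ultrafilters, with $D_n$ on $I_n$. So $M^{\bar D}$ is the ordinary iterated ultrapower.

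Call a linear order \emph{$\kappa$-dense} if for all subsets $A<B$ of size $<\kappa$, possibly empty, some element lies strictly between $A$ and $B$. Then at least $\kappa$ elements do. Fix a $\kappa$-dense order $L$, of size $\kappa$ if $\kappa$ is inaccessible. For an ordinal $\xi$ let $J_\xi=\xi\times L$, ordered lexicographically.

\begin{claim}\label{orders}
1) If $\lambda\ge\kappa$ is regular, then $J_\lambda$ and $J_\omega$ are $\bbL^1_\kappa$-equivalent.

2) $J_\omega^{\bar D}$ has cofinality $\aleph_0$ for every $\bar D$.
\end{claim}

\begin{proof}
1) The orders $J_\lambda$ and $J_{n+1}$, for $n<\omega$, are $\kappa$-dense. Indeed, if $B\neq\emptyset$ we work in the first copy of $L$ which meets $B$. If $B=\emptyset$ we use the regularity of $\lambda$, or the last copy of $L$.

Let $\mu<\kappa$. In move $n$, ISO gives added elements of $J_\lambda$ the date $n+1$. She gives added elements of $\{i\}\times L\subseteq J_\omega$ the date $\max\{i,n+1\}$. She maintains that after move $n$ all matched elements of $J_\omega$ lie in $J_{n+1}$. By $\kappa$-density of $J_\lambda$ and $J_{n+1}$, she can find the required partners one at a time, outside the sets played so far. She gives them the date $n$. So she always has a legal move.

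2) By $\aleph_1$-completeness every finitary function into $J_\omega$ is bounded a.e. So $J_\omega$ is cofinal in $J_\omega^{\bar D}$.
\end{proof}

\begin{theorem}\label{compact}
For an uncountable cardinal $\kappa$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\kappa$ is compact;
\item[(b)] for any $\bbL^1_\kappa$-equivalent $M,N$ there is a $\kappa$-complete $\bar D$ with $M^{\bar D}\cong N^{\bar D}$;
\item[(c)] for any $\bbL^1_\kappa$-equivalent linear orders $M,N$ there are $\kappa$-complete $\bar D,\bar D'$ with $M^{\bar D}\cong N^{\bar D'}$.
\end{enumerate}
\end{theorem}

\begin{proof}
That (a) implies (b) is Shelah's theorem, derived again after \ref{main}. Trivially (b) implies (c).

Assume (c), and let $\lambda\ge\kappa$ be regular. By \ref{orders}, $J_\lambda^{\bar D}$ has cofinality $\aleph_0$ for some $\kappa$-complete $\bar D$. So $J_\lambda$ is not cofinal in it, and some finitary $f:I\to J_\lambda$ exceeds each constant a.e. Then
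\[\{Z\subseteq\lambda:f^{-1}(Z\times L)\text{ is large}\}\]
is a uniform $\kappa$-complete ultrafilter on $\lambda$.

If $\kappa$ were singular, this ultrafilter would be $\kappa^+$-complete. Taking $\lambda=\kappa^+$ would make a successor cardinal measurable, which is impossible. So $\kappa$ is regular, and \ref{facts}(2) applies.
\end{proof}

For compact $\kappa$, the covering property is exactly what the ultrafilters need.

\begin{theorem}\label{exact}
Let $\kappa$ be compact and $\lambda=\lambda^{<\kappa}\ge\kappa$. There are $\bbL^1_\kappa$-equivalent models $M_*,N_*$ of size $\lambda$, in a finite vocabulary, such that for every $\bar D$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\bar D$ is $(\lambda,\kappa)$-covering;
\item[(b)] $M^{\bar D}\cong N^{\bar D}$ for all $\bbL^1_\kappa$-equivalent $M,N$ whose universes and vocabulary have size $\le\lambda$;
\item[(c)] $M_*^{\bar D}\cong N_*^{\bar D}$.
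\end{enumerate}
\end{theorem}

\begin{proof}
Let $M_*$ be the disjoint union of three named sets $P=\lambda$, $Q=[\lambda]^{<\kappa}$ and $O=\kappa$. It carries membership between $P$ and $Q$, the order of $O$, and the relation $S(w,\gamma)$ which says $|w|\le|\gamma|+\aleph_0$.

Call a model in this vocabulary \emph{covered} if it has elements $b_n\in Q$ and $c_n\in O$, for $n<\omega$, such that $c_{n+1}<c_n$, $S(b_n,c_0)$ holds, and each member of $P$ belongs to some $b_n$. Thus $M_*^{\bar D}$ is covered iff there are functions satisfying \ref{cover}(a),(b) for $\bar D$.

By compactness and \ref{exist}, there is a $\kappa$-complete $(\lambda,\kappa)$-covering sequence $\bar E$ of ultrafilters. So $M_*^{\bar E}$ is covered, say by $b_n,c_n$. It is the union of the $\bbL_{\kappa,\kappa}$-elementary chain $\langle M_n:n<\omega\rangle$ of the finite iterates.

As $\lambda^{<\kappa}=\lambda$, we can choose increasing $N_n\prec_{\bbL_{\kappa,\kappa}}M_n$ of size $\lambda$, such that $N_0=M_*$ and $N_n$ contains those $b_i,c_i$ which lie in $M_n$. Then $N_n\prec_{\bbL_{\kappa,\kappa}}N_{n+1}$. The union $N_*=\bigcup_nN_n$ is covered, and by \ref{facts}(1) it is $\bbL^1_\kappa$-equivalent to $M_*$.

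Clause (a) implies (b) by \ref{forth}, and (b) clearly implies (c). Assume (c). By $\aleph_1$-completeness the same elements $b_n,c_n$ show that $N_*^{\bar D}$ is covered. Hence so is $M_*^{\bar D}$, and we obtain $\gamma_n,w_n$ satisfying \ref{cover}(a),(b).

Since $\cf(\lambda)>\aleph_0$, there are $n$ and $Z\in[\lambda]^\lambda$ such that for each $\xi\in Z$, a.e.\ $\xi\in w_n(s)$. Fix a bijection $e:Z\to\lambda$ and replace $w_0(s)$ by $w_0(s)\cup e[w_n(s)\cap Z]$. Now \ref{cover}(c) holds too.
\end{proof}

One might hope to get closer to the first order theorem by iterating a single ultrafilter, chosen cleverly on a very large set. This is impossible.

\begin{theorem}\label{finite}
Let $\lambda\ge\kappa$ be regular, and assume $J_\lambda^{\bar D}\cong J_\omega^{\bar D'}$. Then:
\begin{enumerate}
\item[(a)] $\sup_n|I_n|\ge\lambda^{+\omega}$;
\item[(b)] the set $\{D_n:n<\omega\}$ is infinite.
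\end{enumerate}
\end{theorem}

\begin{proof}
Let $K$ be a linear order with no last element, and $E$ an ultrafilter on a set $T$. Say that $E$ \emph{lifts} $K$ if $K$ is bounded in $K^T/E$. Whether this happens, and the value of $\cf(K^T/E)$, depend only on $E$ and $\cf(K)$. The following is classical.

\begin{enumerate}
\item[$(*)_1$] If $E$ does not lift $K$, then $\cf(K^T/E)=\cf(K)$. If it does, then $|T|\ge\cf(K)$ and $\cf(K^T/E)>\cf(K)$.
\end{enumerate}
[Why? The first assertion is clear. For the second we may assume that $K$ is a regular cardinal $\nu$. Let $g:T\to\nu$ exceed each constant modulo $E$. Its range is unbounded, so $|T|\ge\nu$. Any functions $f_\xi:T\to\nu$, for $\xi<\nu$, are strictly bounded modulo $E$ by $t\mapsto\sup\{f_\xi(t)+1:\xi<g(t)\}$.]

By \ref{orders}(2), $J_\lambda^{\bar D}$ has cofinality $\aleph_0$. By $(*)_1$ each finite iterate of $J_\lambda$ has cofinality $\ge\lambda$, so none is cofinal in the limit. Hence $D_n$ lifts the $n$-th iterate for infinitely many $n$. List these $n$ as $n_0<n_1<\cdots$. Let $E_k=D_{n_k}$ and $T_k=I_{n_k}$, and let $\nu_k$ be the cofinality of the $n_k$-th iterate. Then:
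\begin{enumerate}
\item[$(*)_2$] $\nu_0=\lambda$, $E_k$ lifts $\nu_k$, $|T_k|\ge\nu_k$, and $\nu_{k+1}=\cf(\nu_k^{T_k}/E_k)>\nu_k$.
\end{enumerate}
This proves (a).

Suppose (b) fails. For a non-principal ultrafilter $U$ on $\omega$, put
\[p(U)=\cf\Big(\prod_k\nu_k/U\Big),\qquad U+1=\{B\subseteq\omega:\{k:k+1\in B\}\in U\}.\]

\begin{enumerate}
\item[$(*)_3$] $p(U)<p(U+1)$.
\end{enumerate}
[Why? As there are only finitely many ultrafilters $E_k$, there is one, $E$ on $T$, with $\{k:E_k=E\}\in U$.

For $X\subseteq\omega\times T$ let $Z=\{k:(\forall^Et)\,(k,t)\in X\}$. By $\aleph_1$-completeness, $\{k:(k,t)\in X\}=Z$ for $E$-almost all $t$. So the quantifiers $\forall^Et$ and $\forall^Uk$ commute. For $K=\prod_k\nu_k/U$ this gives
\[K^T/E\ \cong\ \prod_k(\nu_k^T/E)\big/U,\]
since both sides are represented by the functions $f$ with $f(k,t)\in\nu_k$. By $(*)_2$ the right side has cofinality $\cf(\prod_k\nu_{k+1}/U)=p(U+1)$.

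Whenever $E_k=E$, choose $g_k:T\to\nu_k$ exceeding each constant modulo $E$. For other $k$ let $g_k=0$. The function $f(k,t)=g_k(t)$ represents an upper bound of $K$. So $E$ lifts $K$, and $(*)_1$ gives $p(U)=\cf(K)<p(U+1)$.]

Every non-principal ultrafilter on $\omega$ has the form $U+1$ with $U$ non-principal. So by $(*)_3$ the cardinal-valued function $p$ has no least value, a contradiction.
\end{proof}

\begin{remark}
Let $\kappa$ be compact and $\lambda\ge\kappa$ regular. The orders $J_\lambda,J_\omega$ have size $\le\lambda$. For models and vocabularies of size $\le\lambda$, index sets with supremum $\beth_\omega(\lambda)$ suffice, by \cite{Sh1101} or by \ref{exist} and \ref{forth}. Under GCH this equals $\lambda^{+\omega}$, so by \ref{finite}(a) it cannot be lowered.
\end{remark}

\end{document}
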